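\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\diag}{diag}
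\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\Res}{Res}

\title{Counting Eisenstein newforms of squarefree level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\ge5$ be prime, and let $N$ be a product of $t$ distinct primes congruent to $1$ modulo $p$. We prove that the number of newforms of weight $2$ and level $\Gamma_0(N)$ that are Eisenstein modulo $p$ is at least an explicit integer $n_t$. This sequence begins $1,1,7,17,71,241$ and is asymptotic to $4^{t-1}/\sqrt{\pi t}$. Equality holds if and only if two $t\times t$ matrices of power residue symbols satisfy a nondegeneracy condition. For $t\ge2$ it holds for a proportion $1-O_t(1/p)$ of levels. The case $t=1$ consists of theorems of Mazur and Merel. The proof expresses the number of newforms through a localized Euler class on a resolution of a Galois deformation space.
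\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p\geq5$. A newform of weight $2$ is \emph{Eisenstein modulo $p$} if $a_\ell\equiv\ell+1$ modulo a fixed prime above $p$ for almost all primes $\ell$. Let $n(N)$ be the number of such newforms of level $\Gamma_0(N)$. For $N$ prime, Mazur proved that $n(N)\ge1$ exactly when $N\equiv1\bmod p$, and he asked what can be said about this number \cite[p.~140]{Mazur}. Merel found an explicit criterion for $n(N)=1$ \cite{Merel}. The question has since been pursued by Calegari and Emerton \cite{CE}, Wake and Wang-Erickson \cite{WWE1}, Lecouturier \cite{Lec}, and Lang, M\"uller and Palvannan \cite{LMP}.

Mazur also asked for a theory in squarefree level \cite[p.~39]{Mazur}, and Wake and Wang-Erickson raised the problem of finding analogues of the rank criteria there \cite[\S1.2]{WWE2}. To formulate such a criterion one must first know how many newforms to expect. We determine this number, and prove the corresponding criterion, when
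\[
N=N_1\cdots N_t
\]
is a product of distinct primes satisfying Mazur's condition $N_i\equiv1\bmod p$. This assumption is in force throughout. Define
\[
n_t=(-1)^t+2\sum_{j=0}^{t-1}(-2)^{t-1-j}\binom{t-1+j}{j}.
\]
The first values are $1,1,7,17,71,241$, and $n_t\sim4^{t-1}/\sqrt{\pi t}$.

\begin{theoremA}\label{A}
We have $n(N)\ge n_t$.
\end{theoremA}

The criterion for equality involves two matrices. Choose a prime $\n_i$ of $\Q(\zeta_p)$ above each $N_i$. The completion at $\n_i$ is $\Q_{N_i}$. Define a homomorphism $\log_i\colon\Q_{N_i}^\times\to\F_p$ by $\log_i(N_i)=0$ and
\[
u^{(N_i-1)/p}\equiv\zeta_p^{\log_i(u)}\bmod\n_i\qquad(u\in\Z_{N_i}^\times).
\]
Let $\omega$ be the mod-$p$ cyclotomic character. The $\omega^{-1}$-eigenspace of $\Q(\zeta_p)^\times\otimes\F_p$ contains a unique element $\delta_i$ with valuation $1$ at $\n_i$ and valuation $0$ at the primes not above $N_i$ (Lemma \ref{lem:coh}). If $\n_i=(\pi_i)$, then $\delta_i=\prod_{u=1}^{p-1}\sigma_u(\pi_i)^u$, where $\sigma_u(\zeta_p)=\zeta_p^u$. Define $t\times t$ matrices over $\F_p$ by
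\begin{equation}\label{eq:AC}
A_{ij}=\log_j(N_i),\qquad C_{ij}=\log_j(\delta_i).
\end{equation}

\begin{definition*}
Let $A,C$ be $t\times t$ matrices over a field $k$. For $a,b,c\in\bar k^t$ put
\[
X_i=\begin{pmatrix}a_i&b_i\\c_i&-a_i\end{pmatrix},\qquad
L_i(X)=\begin{pmatrix}(Aa)_i&(A^{T}b)_i\\(Cc)_i&-(Aa)_i\end{pmatrix}.
\]
We call $(a,b,c)$ a \emph{nilpotent solution} if $b\ne0$, $c\ne0$, and for each $i$ the matrices $X_i$ and $L_i(X)$ are multiples of a single nilpotent matrix. The pair $(A,C)$ is \emph{nondegenerate} if it has no nilpotent solution.
\end{definition*}

\begin{theoremA}\label{B}
We have $n(N)=n_t$ if and only if the pair \eqref{eq:AC} is nondegenerate. In that case, if $p^s$ divides every $N_i-1$, then each of the $n_t$ newforms satisfies $a_\ell\equiv\ell+1\bmod p^s\overline\Z_p$ for all primes $\ell\nmid Np$.
\end{theoremA}

For $t=1$, nondegeneracy means $C_{11}\ne0$. This is Merel's criterion in the cohomological form given in \cite{WWE1}.

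The next theorem shows that $n_t$ is the typical value when $p$ is large compared with $t$, so Theorem \ref{A} is sharp. Let $P(B_1,\dots,B_t)$ be the proportion of tuples $(N_1,\dots,N_t)$ as above, with $N_i\le B_i$, for which $n(N)=n_t$.

\begin{theoremA}\label{C}
For each $t\ge2$ there is a constant $D_t$, independent of $p$, such that
\[
\liminf_{B_1\to\infty}\cdots\liminf_{B_t\to\infty}P(B_1,\dots,B_t)\ge1-D_t/p.
\]
On the other hand, if $t>4p^2$, then $n(N)>n_t$ for every $N$.
\end{theoremA}

For $I\subseteq\{1,\dots,t\}$ write $N_I=\prod_{i\in I}N_i$. Let $d(N)$ be the rank of the localization of $S_2(\Gamma_0(N);\Z_p)$ at the Eisenstein maximal ideal of the anemic Hecke algebra. By the theory of oldforms,
\begin{equation}\label{eq:old}
d(N)=\sum_{I\ne\emptyset}2^{t-|I|}n(N_I).
\end{equation}
Put $d_t=\sum_{j\geq1}\binom tj2^{t-j}n_j$. This sequence begins $1,5,25,129,681,3665$.

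\begin{corollaryA}\label{D}
We have $d(N)\ge d_t$, with equality if and only if every pair of corresponding principal submatrices of $A$ and $C$ is nondegenerate. Given characters $\chi_i$ of conductor $N_i$ and $p$-power order, at least $d_t-1$ newforms of level $\Gamma_0(N^2)$ are Eisenstein modulo $p$ and have inertial type $\chi_i\oplus\chi_i^{-1}$ at each $N_i$.
\end{corollaryA}

We do not treat levels with a prime factor that is not $1$ modulo $p$. For degenerate pairs we obtain an exact intersection-theoretic expression for $n(N)$ (Theorem \ref{thm:exact}), but not a closed formula.

\subsection{Outline of the proof}

\subsubsection{Changing the inertial type}
As in \cite{LMP}, we replace forms that are Steinberg at the $N_i$ by forms that are ramified principal series there. The two counts determine each other, and the second one has no contribution from reducible representations in characteristic zero.

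\subsubsection{One relation among the relations}
Lifts of $\omega\oplus1$ that are finite flat at $p$ are parametrized by the traceless parts $X_i$ of generators of inertia at the $N_i$. The traceless parts $Y_i$ of Frobenius elements are power series in the $X_j$, with linear terms $L_i(X)$ modulo $p$. For a principal series type the relations say that $X_i$ and $Y_i$ commute. Global reciprocity gives one identity among these relations.

\subsubsection{An Euler number}
We adjoin a slope $[x_i:y_i]$ with $x_iY_i=y_iX_i$ for each $i$, and we resolve the quotient by diagonal conjugation by remembering the lines spanned by $b$ and $c$. This gives a regular space of relative dimension $4t-1$. Because of the reciprocity identity, the equations form a section of a bundle of rank $4t-1$. In characteristic zero its zeros are simple and correspond to cusp forms. In characteristic $p$ its zero locus is projective, usually of positive dimension. We compute the localized Euler class when $(A,C)$ is nondegenerate, and show by deforming the equations that it is strictly larger otherwise.

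\subsection{Two primes and an example}
For $t=2$ the criterion is the nonvanishing of one polynomial.

\begin{corollaryA}\label{E}
We have $n(N_1N_2)=1$ if and only if
\[
\mathcal R=(A_{12}^2-A_{21}C_{12})(A_{21}^2-A_{12}C_{21})-A_{12}A_{21}C_{11}C_{22}
\]
is nonzero in $\F_p$.
\end{corollaryA}

Take $p=5$, and choose the primes above $11$, $31$, $41$ at which $\zeta_5$ is congruent to $5$, $4$, $16$. For $(N_1,N_2)=(11,41)$ one finds $A=\left(\begin{smallmatrix}0&1\\4&0\end{smallmatrix}\right)$ and $C=\left(\begin{smallmatrix}4&2\\3&3\end{smallmatrix}\right)$. Thus $\mathcal R=1$ and $n(451)=1$. For $(11,31)$ one finds $A=\left(\begin{smallmatrix}0&1\\3&0\end{smallmatrix}\right)$ and $C=\left(\begin{smallmatrix}4&1\\4&0\end{smallmatrix}\right)$. Thus $\mathcal R=0$ and $n(341)\ge2$.

\subsection{Comparison with earlier work}
For the levels considered here, Ribet and Yoo proved that $n(N)\ge1$ when $t$ is odd \cite{Yoo}. Wake and Wang-Erickson studied the Hecke algebra for $t=2$ when neither prime is a $p$-th power modulo the other, and explained why their use of the numerical criterion stops at two primes \cite[\S1.5]{WWE2}. Hsu, Wake and Wang-Erickson obtained a rank criterion in level $N_1\ell$ with $\ell\not\equiv\pm1\bmod p$ \cite{HWW}. Lang, Pollack and Wake express the number of congruences of one inertial type in terms of the number of another \cite{LPW}. Our Proposition \ref{prop:types} is a relation of that kind, and we do not claim it as new. To our knowledge, no lower bound for $n(N)$ that grows with $t$ was known.

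Several ingredients are borrowed. The comparison of unipotent and principal series types modulo $p$ goes back to Taylor \cite{Taylor}, and the cycle identity behind Proposition \ref{prop:split} appears in \cite{Shotton}. Combining a presentation with a finiteness theorem is the method of Khare and Wintenberger \cite{KW}, which Deo used for reducible representations \cite{Deo}. Lowering the rank of an obstruction bundle by a surjection onto a line bundle is standard in enumerative geometry; see \cite{KL}.

\subsection{Leitfaden}
Section \ref{sec:def} derives the equations of the deformation ring. Section \ref{sec:euler} attaches an Euler number to any equations of that shape, and Section \ref{sec:count} relates it to $n(N)$. Section \ref{sec:eval}, which uses no arithmetic, evaluates it. The results above are deduced in Section \ref{sec:main}.

\subsection{Notation}
Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$. Let $\iota\in G$ be a complex conjugation and $\varepsilon$ the $p$-adic cyclotomic character. Write $\pp$ for the maximal ideal of $\overline\Z_p$. Fix decomposition groups $G_p$ and $G_{N_i}$, the latter compatible with $\n_i$. Choose an inertia element $\tau_i\in G_{N_i}$ that multiplies $N_i^{1/p}$ by $\zeta_p$, and a Frobenius lift $\phi_i$ that fixes $N_i^{1/p}$. They generate the maximal pro-$p$ quotient of $G_{N_i}$, with the single relator $\phi_i\tau_i\phi_i^{-1}\tau_i^{-N_i}$. We use $\zeta_p$ to identify each $\F_p(n)$ with $\F_p$ as a group.

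Let $\hh,\ee,\ff$ be the standard basis of $\mathfrak{sl}_2$, and put $q(a\hh+b\ee+c\ff)=a^2+bc$. For a field or complete discrete valuation ring $\Lambda$ in which $2$ is invertible, let
\[
S=\Lambda[[a_1,b_1,c_1,\dots,a_t,b_t,c_t]],\qquad X_i=a_i\hh+b_i\ee+c_i\ff,
\]
and let $\m$ be the maximal ideal of $S$. Give $a_i,b_i,c_i$ the weights $0,1,-1$, and let $S_n$ be the set of series whose monomials all have weight $n$. Then $S_0$ is a complete local ring, topologically generated by the $a_i$ and $b_ic_j$. We call the closed point of $\Spec S_0$ the \emph{origin}. A matrix has \emph{weight $n$} if it lies in $\left(\begin{smallmatrix}S_n&S_{n+1}\\S_{n-1}&S_n\end{smallmatrix}\right)$.

\section{Characters and deformation rings}\label{sec:def}

We first compare the counts for different characters. We then present a deformation ring and put its equations into the form used in the rest of the paper.

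\subsection{Changing the character}

\begin{proposition}\label{prop:types}
Let $\psi$ be a character of conductor $N$ and $p$-power order. Exactly $d(N)-1$ newforms of weight $2$, level $N$ and character $\psi$ are Eisenstein modulo $p$.
\end{proposition}

\begin{proof}
Let $m$ be the number in question. The $\Gamma_0(N)$-modules $\Z_p[\psi]$ with trivial action and with action through $\psi$ have the same reduction. Their cohomology vanishes above degree $1$ because $p\ge5$. The long exact sequences for multiplication by a uniformizer therefore show that their rational cohomologies have the same Euler characteristic after localizing at the Eisenstein maximal ideal.

We compute both sides by Eichler--Shimura. For the trivial character, $H^0$ has dimension $1$ and there are $2^t-1$ Eisenstein series. For $\psi$, we have $H^0=0$, there are $2^t$ Eisenstein series, and every cusp form is new. All of these Eisenstein classes survive the localization. Hence $2d(N)+(2^t-1)-1=2m+2^t$.
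\end{proof}

\subsection{Galois cohomology}
For $n=0,1,-1,2$, define $\mathcal H(n)\subseteq H^1(G,\F_p(n))$ by requiring that the restriction to $G_p$ be, respectively, unramified, the Kummer class of a unit, zero, or arbitrary. The conditions for $n$ and $1-n$ are exact annihilators under local duality.

Evaluation on the relator identifies $H^2(G_{N_i},\F_p)$ with $\F_p$ and sends $x\cup y$ to $\pm(x(\tau_i)y(\phi_i)-x(\phi_i)y(\tau_i))$. Taking $x$ unramified and $y$ the Kummer class of $N_i$ shows that this is the local invariant, up to a sign independent of $i$.

\begin{lemma}\label{lem:coh}
For $n=0,1,-1,2$, the map $x\mapsto(x(\tau_i))_i$ is an isomorphism $\mathcal H(n)\cong\F_p^t$. The vector $(x(\phi_i))_i$ is obtained from $(x(\tau_i))_i$ by applying $A$, $A^T$, $C$, $C^T$, respectively.
\end{lemma}

\begin{proof}
The kernel consists of the classes unramified at every $N_i$. It vanishes for $n=0$ by class field theory and for $n=1$ by Kummer theory. It vanishes for $n=-1$ by Herbrand's theorem, since the second Bernoulli number is a $p$-adic unit. By the Greenberg--Wiles formula, the kernels for $n=-1$ and $n=2$ have the same dimension. The Poitou--Tate sequence now gives surjectivity for all four values of $n$.

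By inflation-restriction, $\mathcal H(2)$ is the part of the $\omega^{-1}$-eigenspace of $\Q(\zeta_p)^\times\otimes\F_p$ with trivial valuations away from $N$. Thus the $\delta_j$ exist and are unique. The Kummer classes of the $N_j$ and of the $\delta_j$ are the bases of $\mathcal H(1)$ and $\mathcal H(2)$ dual to the $\tau_i$. Their values at $\phi_i$ are $\log_i(N_j)$ and $\log_i(\delta_j)$, which proves the second claim for $n=1,2$. For $x\in\mathcal H(n)$ and $y\in\mathcal H(1-n)$, reciprocity gives $\sum_ix(\tau_i)y(\phi_i)=\sum_ix(\phi_i)y(\tau_i)$. So the matrices for $n$ and $1-n$ are transposes.
\end{proof}

\subsection{A presentation}
Let $\bar\rho=\diag(\omega,1)$. Let $\rho\colon G\to\mathrm{GL}_2(R)$ be the universal lift of $\bar\rho$ that has determinant $\varepsilon$, is finite flat at $p$, and satisfies $\rho(\iota)=\diag(-1,1)$. We do not divide by conjugation.

We use the standard description of finite flat lifts of $\bar\rho|_{G_p}$ with determinant $\varepsilon$ (see \cite[\S2.4.1]{CHT} and \cite{WWE1}). Their functor is formally smooth. Each has an unramified rank one quotient lifting the trivial character. On $\ad^0\bar\rho=\F_p\hh\oplus\F_p(1)\ee\oplus\F_p(-1)\ff$, the tangent condition is the one defining $\mathcal H(0)\oplus\mathcal H(1)\oplus\mathcal H(-1)$. This direct sum is therefore the reduced tangent space of $R$.

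Take $\Lambda=\Z_p$, and define $S\to R$ by sending $X_i$ to the traceless part of $\rho(\tau_i)$. By Lemma \ref{lem:coh}, this map is an isomorphism on reduced tangent spaces and hence surjective. Let $J$ be its kernel.

Conjugating $\rho$ by $\diag(1+z,1)$ over $R[[z]]$ multiplies the image of $S_n$ by $(1+z)^n$. The powers of $1+z$ are linearly independent over every Artinian quotient of $R$. It follows that $J$ contains the weight components of each of its elements, and that each $\rho(g)$ is the image of a matrix of weight $0$.

Choose a traceless matrix $Y_i^\circ$ of weight $0$ lifting the traceless part of $\rho(\phi_i)$. The lift $\diag(\varepsilon,1)$ shows that its constant term is $\frac12(N_i-1)\hh$. By Lemma \ref{lem:coh}, its linear term modulo $p$ is $L_i(X)$. Put
\[
T_i=\sqrt{1+q(X_i)}+X_i,\quad \Phi_i=\sqrt{N_i+q(Y_i^\circ)}+Y_i^\circ,\quad r_i=\Phi_iT_i\Phi_i^{-1}T_i^{-N_i}-1,
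\]
with square roots congruent to $1$. Then $T_i$ and $\Phi_i$ lift $\rho(\tau_i)$ and $\rho(\phi_i)$, so the entries of $r_i$ lie in $J$.

\begin{proposition}\label{prop:pres}
The entries of the traceless parts of the $r_i$ generate $J$. There are traceless matrices $Z_i^\circ\equiv\ff\bmod\m$ of weight $1$ such that $\sum_i\tr(Z_i^\circ r_i)=0$.
\end{proposition}

\begin{proof}
Let $u\colon J\to J/\m J\to\F_p$ be a nonzero linear form, and put $R_u=S/\ker u$. Let $o(u)\in H^2(G,\ad^0\bar\rho)$ be the obstruction to lifting $\rho$ to $R_u$ with determinant $\varepsilon$. It vanishes at $p$ by formal smoothness. Its restriction to $G_{N_i}$ corresponds to the traceless matrix $u(r_i)$.

Suppose that every $u(r_i)$ is zero. Then $o(u)$ is locally trivial. Lemma \ref{lem:coh} and Poitou--Tate duality show that $o(u)=0$. They also show that $H^1(G,\ad^0\bar\rho)$ surjects onto the quotient of $H^1(G_p,\ad^0\bar\rho)$ by the flat classes. So $\rho$ has a lift to $R_u$ that is finite flat at $p$, and we may conjugate it to satisfy the condition on $\iota$. This gives a section of $R_u\to R$. The section is surjective, since the two rings have the same reduced tangent space. This contradicts $u\ne0$ and proves the first claim.

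For any $u$, the $\ee$-component of $o(u)$ lies in $H^2(G,\F_p(1))$, so its local invariants sum to zero. Hence $\sum_i\tr(\ff r_i)\in\m J$. Express this element in terms of the generators of $J$ and take components of weight $1$.
\end{proof}

\begin{proposition}\label{prop:finite}
The image $R_0$ of $S_0$ in $R$ is finite over $\Z_p$.
\end{proposition}

\begin{proof}
The diagonal entries of $\rho(g)$ are $\frac12(\tr\rho(g)\mp\tr\rho(\iota g))$. Taking $g=\tau_i$ and $g=\tau_i\tau_j$ shows that $R_0$ is topologically generated by traces. Consider the ring classifying pseudodeformations of $\omega\oplus1$ with determinant $\varepsilon$ whose restriction to $G_p$ is a sum of two characters. Pan proved that it is finite over the Iwasawa algebra, which acts through the restriction to inertia of the character lifting $1$ \cite[Theorem 5.1.2]{Pan}. The ring $R_0$ is a quotient in which that character is unramified.
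\end{proof}

\subsection{Systems}

\begin{definition}
A \emph{system} $Y$ over $\Lambda$ consists of traceless matrices $Y_i\equiv0\bmod\m$ of weight $0$ and $Z_i\equiv\ff\bmod\m$ of weight $1$, for $1\le i\le t$, such that
\begin{equation}\label{eq:syz}
\sum_i\tr(Z_i[X_i,Y_i])=0.
\end{equation}
For $I\ne\emptyset$, setting $X_j=0$ for $j\notin I$ gives a system $Y^I$ indexed by $I$.
\end{definition}

Over a field, the quadratic terms of \eqref{eq:syz} show that the linear term of $Y_i$ is $L_i(X)$ for a unique pair $(A,C)$. We call this pair the \emph{linear part} of $Y$.

Let $\OK=\Z_p[\zeta_p]$ and $\theta=(\zeta_p-\zeta_p^{-1})^2/4$. The equation $q(X_i)=\theta$ says that $T_i$ has characteristic polynomial with roots $\zeta_p^{\pm1}$. It implies $T_i^p=1$.

\begin{proposition}\label{prop:system}
There is a system $Y$ over $\Z_p$ whose reduction has linear part \eqref{eq:AC} and which has the following property. For each $I\neq\emptyset$, after extending scalars to $\OK$ and imposing
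\begin{equation}\label{eq:type}
q(X_i)=\theta\quad(i\in I),\qquad X_j=0\quad(j\notin I),
\end{equation}
the ideal $J$ is generated by the entries of the matrices $[X_i,Y_i]$ with $i\in I$.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{eq:r}
r_i=-[X_i,Y_i^\circ]\Phi_i^{-1}T_i^{-N_i}+(T_i^{1-N_i}-1).
\end{equation}
The traceless part of $T_i^{1-N_i}$ is $g_iX_i$, where $g_i$ is a power series in $q(X_i)$ that has constant term $1-N_i$ and vanishes at $\theta$. Let $Z_i$ be the traceless part of $\Phi_i^{-1}T_i^{-N_i}Z_i^\circ$. Proposition \ref{prop:pres} gives
\[
\sum_i\tr(Z_i[X_i,Y_i^\circ])=\sum_jg_j\tr(Z_j^\circ X_j).
\]
The element $v_i=\tr(Z_i[X_i,\hh])$ lies in $S_0^\times b_i+S_2c_i$, so the $v_i$ generate $S_1$ over $S_0$ by Nakayama's lemma. Subtracting a multiple of $v_j$ from $\tr(Z_j^\circ X_j)$ leaves an element of $a_jS_1+c_jS_2=(a_j,b_1c_j,\dots,b_tc_j)S_1$. We may therefore write $\tr(Z_j^\circ X_j)=\sum_i\mu_{ij}v_i$ with $\mu_{ij}\in S_0$, where $\mu_{ij}$ vanishes along $X_j=0$ whenever $i\ne j$. Put
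\[
Y_i=Y_i^\circ-\Big(\sum_j\mu_{ij}g_j\Big)\hh.
\]
Then \eqref{eq:syz} holds, and the linear terms modulo $p$ are unchanged. Under \eqref{eq:type} we have $Y_i=Y_i^\circ$ and $T_i^{1-N_i}=1$ for $i\in I$, and $r_j=0$ for $j\notin I$. The claim follows from \eqref{eq:r}.
\end{proof}

\section{The Euler number of a system}\label{sec:euler}

In this section $Y$ is any system over $\Lambda$. We use localized top Chern classes \cite[\S14.1]{Fulton}, for schemes of finite type over a regular base as in \cite[\S20.1]{Fulton}.

\subsection{The resolved space}
Let $[x_i:y_i]$ be coordinates on the factors of $(\mathbb P^1_\Lambda)^t$. Let $\OK_i(1)$ be the corresponding line bundles, and put $\mathcal L=\bigoplus_i\OK_i(-1)$. Let $\mathcal B$ be the fiber product over $(\mathbb P^1)^t$ of two copies of the bundle of lines in $\mathcal L$. It has line bundles $\OK(m,n)$ and nowhere vanishing tautological sections $\beta=(\beta_i)$ of $\mathcal L(1,0)$ and $\gamma=(\gamma_i)$ of $\mathcal L(0,1)$.

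Let $\mathcal V$ be the total space of $\mathcal L\oplus\OK(-1,-1)$ over $\mathcal B$, with tautological sections $\alpha=(\alpha_i)$ and $w$. It is smooth of relative dimension $4t-1$. Put
\[
W_i=\alpha_i\hh+\beta_i\ee+w\gamma_i\ff,\qquad \kappa_i=q(W_i)\in H^0(\mathcal V,\OK_i(-2)).
\]
The open set $w\ne0$ parametrizes slopes together with tuples $(W_i)$, neither all upper nor all lower triangular, up to diagonal conjugation.

The substitution $X_i=x_iW_i$ defines a map $\mathcal V\to\Spec\Lambda[a_i,b_ic_j]$. Let $\mathcal P$ be its base change to $\Spec S_0$. The schemes $\mathcal P$ and $\mathcal V$ have the same completion along the fiber over the origin. Elements of $S_n$ give sections of $\OK(n,0)$ on $\mathcal P$, and those coming from $S_{-1}$ are divisible by $w$. Hence
\[
y_iW_i-Y_i=E_i^a\hh+E_i^b\ee+wE_i^c\ff
\]
defines a section $E$ of $\mathcal E=\OK(0,0)^t\oplus\OK(1,0)^t\oplus\OK(0,1)^t$. Let $\mathcal Y$ be its zero scheme. Define $\sigma\colon\mathcal E\to\OK(1,0)$ by
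\[
\sigma(u^a,u^b,u^c)=\sum_i\tr\big(Z_i[X_i,u_i^a\hh+u_i^b\ee+wu_i^c\ff]\big).
\]
Since $[X_i,W_i]=0$, the identity \eqref{eq:syz} says that $\sigma(E)=0$.

\begin{lemma}\label{lem:proper}
The vectors $(x_i\beta_i)_i$ and $(x_i\gamma_i)_i$ are nowhere zero on $\mathcal Y$. The scheme $\mathcal Y$ is projective over $S_0$, and $\sigma$ is surjective along $\mathcal Y$.
\end{lemma}

\begin{proof}
On $\mathcal Y$, each $y_i\beta_i$ is an $S_0$-linear combination of the $x_j\beta_j$, and likewise for $\gamma$. This gives the first claim. It also shows that the coordinates of $\alpha$ and $w$ on $\mathcal Y$ are locally pulled back from $\mathcal B\times\Spec S_0$, so $\mathcal Y$ is a closed subscheme of that product. Over the origin, the restriction of $\sigma$ to $\OK(0,0)^t$ is $(-2x_i\beta_i)_i$, which is surjective at points of $\mathcal Y$. By properness, every point of $\mathcal Y$ specializes to a point over the origin.
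\end{proof}

On a regular open neighborhood $\mathcal U$ of $\mathcal Y$, we can thus regard $E$ as a section of the vector bundle $\mathcal K=\ker\sigma$ of rank $3t-1$. Given sections $g=(g_1,\dots,g_t)$ of line bundles, let $\cZ(g)$ be their common zero scheme on $\mathcal Y$. The localized top Chern class of the section $(E,g)$ on $\mathcal U$ is a cycle class $[\cZ(g)]^{\vir}$ of relative dimension zero. It depends only on the formal neighborhood of $\cZ(g)$.

\begin{definition}
A system $Y$ over a field is \emph{isolated} if $\cZ(\kappa_1,\dots,\kappa_t)$ lies over the origin. Its \emph{Euler number} is then $\eu(Y)=\deg[\cZ(\kappa)]^{\vir}$.
\end{definition}

Both notions are unchanged by extension of the field.

\subsection{Specialization}
Let $\Lambda$ be a complete discrete valuation ring with residue field $k$ and fraction field $K$.

\begin{lemma}\label{lem:spec}
Suppose that the special fiber of $\cZ(g)$ lies over the origin. Then the image of $\cZ(g)$ in $\Spec S_0$ is finite over $\Lambda$, and the virtual classes of the two fibers of $\cZ(g)$ have the same degree.
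\end{lemma}

\begin{proof}
The image is closed by Lemma \ref{lem:proper}. It is the spectrum of a complete local ring with Artinian special fiber, so it is finite over $\Lambda$. Thus $\cZ(g)$ is projective over $\Lambda$. The virtual class commutes with restriction to the fibers, and specialization preserves degrees \cite[Theorem 6.4 and \S20.3]{Fulton}.
\end{proof}

In this situation a $\bar K$-point of $\cZ(g)$ has $|a_i|<1$ and $|b_ic_j|<1$. If $w\neq0$, then by Lemma \ref{lem:proper} and diagonal conjugation it has a \emph{balanced} representative $(a,b,c)$, meaning that $0<\max|b_i|=\max|c_i|<1$.

Call a system over $\Lambda$ \emph{pointed} if the constant terms of $Y_i$ and $Z_i$ are exactly $0$ and $\ff$. It then defines a system $Y_K$ over $K$ as well as a system $Y_k$ over $k$.

\begin{proposition}\label{prop:semi}
Let $Y$ be a pointed system over $k[[z]]$ with $Y_k$ isolated. Then $Y_K$ is isolated and $\eu(Y_k)\ge\eu(Y_K)$. Equality holds if and only if $\cZ(\kappa)$ has no $\bar K$-point with $w\ne0$.
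\end{proposition}

\begin{proof}
By Lemma \ref{lem:spec}, the generic fiber of $\cZ(\kappa)$ is a disjoint union of fibers over finitely many closed points of $\Spec(S_0\otimes K)$. On $\cZ(\kappa)$, the equation $w=0$ implies $\alpha=0$. With Lemma \ref{lem:proper}, this shows that the locus $w=0$ is the fiber over the point $a_i=b_ic_j=0$. The completion of $S_0\otimes K$ at that point is the ring $S_0$ formed over $K$. Hence $Y_K$ is isolated, and this fiber contributes $\eu(Y_K)$.

It remains to show that every other fiber contributes positively. Let $\mathcal N$ be the variety of tuples $(X_i,Y_i')_i$ with $b\ne0$ and $c\ne0$, in which $X_i$ and $Y_i'$ are multiples of a single nilpotent matrix, taken up to diagonal conjugation. It is irreducible of dimension $3t-1$. The map $(x_iW_i,y_iW_i)_i$ is a proper birational morphism to $\mathcal N$ from the part of $\{\kappa=0\}\subset\mathcal V$ where $b\ne0$ and $c\ne0$. After base change to $S_0$, the bundle $\mathcal K$ and the section $E$ are pulled back from $\mathcal N$, where $E$ is given by $Y_i'-Y_i(X)$.

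A zero of this section on $\mathcal N$ is determined by its image in $\Spec S_0$, so its zeros in the generic fiber are isolated. By compatibility with proper pushforward, the contribution of the fiber above such a zero is the multiplicity of a proper intersection on $\mathcal N$. This is positive \cite[Theorem 6.2 and Proposition 7.1]{Fulton}.
\end{proof}

\subsection{Separating old and new}

\begin{proposition}\label{prop:split}
Let $Y$ be a system over a field, and suppose that $\cZ=\cZ(q(X_1),\dots,q(X_t))$ lies over the origin. Then each $Y^I$ is isolated, and
\[
\deg[\cZ]^{\vir}=\sum_{I\ne\emptyset}2^{t-|I|}\eu(Y^I).
\]
\end{proposition}

\begin{proof}
We have $q(X_i)=x_i^2\kappa_i$, and intersection with pseudo-divisors is additive. Thus $[\cZ]^{\vir}=\sum_I2^{t-|I|}[\cZ_I]^{\vir}$, where $\cZ_I$ is defined by the $\kappa_i$ for $i\in I$ and the $x_j$ for $j\notin I$. Lemma \ref{lem:proper} shows that $\cZ_\emptyset$ is empty.

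Let $I\ne\emptyset$, and restrict to the locus where $x_j=0$ for all $j\notin I$. There $X_j=0$, so $\sigma$ kills the three summands of $\mathcal E$ with index $j$, and they split off from $\mathcal K$. Moreover, $y_j$ is invertible. The corresponding equations express $\alpha_j$ in terms of the coordinates indexed by $I$, and express $\beta_j$ and $\gamma_j$ as linear combinations of the $\beta_i$ and of the $\gamma_i$ with $i\in I$. They therefore cut out transversally a copy of the space $\mathcal P$ for $Y^I$. The remaining bundle and section are those that define $\eu(Y^I)$.
\end{proof}

\section{Counting newforms}\label{sec:count}

Let $Y$ be the system of Proposition \ref{prop:system}, regarded over $\OK$, and let $\bar Y$ be its reduction. We identify its zeros in characteristic zero using three published results.

\begin{enumerate}[label=(\alph*)]
\item\label{SW} (Skinner--Wiles \cite{SW}.) Let $\rho'\colon G\to\mathrm{GL}_2(\overline\Q_p)$ be continuous and irreducible, with semisimplified reduction $\omega\oplus1$. Suppose that $\det\rho'/\varepsilon$ has finite order and that $\rho'|_{G_p}$ has an unramified rank one quotient. Then $\rho'$ comes from a newform of weight $2$.
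\item\label{NT} (Newton--Thorne \cite[Theorem B]{NT}.) If $f$ is a newform of weight $2$ without complex multiplication, then $H^1_f(\Q,\ad^0\rho_f)=0$.
\item\label{So} (Finiteness of $K_2$; see \cite{Soule}.) For a number field $F$ and a finite set of places $\Sigma$ containing those above $p\infty$, we have $H^2(G_{F,\Sigma},\Q_p(2))=0$.
\end{enumerate}

\begin{proposition}\label{prop:count}
We have $d(N)-1=\sum_{I\ne\emptyset}2^{t-|I|}\eu(\bar Y^I)$.
\end{proposition}

\begin{proof}
Let $\cZ=\cZ(q(X_1)-\theta,\dots,q(X_t)-\theta)$. By Proposition \ref{prop:system}, it maps to $\Spec(R_0\otimes\OK)$. Its special fiber therefore lies over the origin, by Proposition \ref{prop:finite}. In view of Lemma \ref{lem:spec} and Proposition \ref{prop:split}, it suffices to show that $\cZ_{\overline\Q_p}$ consists of $d(N)-1$ reduced points.

\emph{There is no point with $w=0$.} At such a point, put $a_i=x_i\alpha_i$, $b=0$, and $c_i=x_i\gamma_i$, with $\gamma$ scaled so that $c\in\pp^t$. Then $c\ne0$, and $X_i$ and $Y_i$ are both multiples of $\alpha_i\hh+\gamma_i\ff$. We obtain a point of $R$ whose representation is
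\[
\begin{pmatrix}\varepsilon\psi^{-1}&0\\ *&\psi\end{pmatrix}.
\]
It is nonsplit, because it is not diagonal and $\iota$ acts diagonally with distinct eigenvalues.

Flatness gives a $G_p$-stable line lifting $\omega$ with unramified quotient. Hence the extension splits at $p$, and $\psi$ is unramified at $p$, so of finite order. Over the field $F$ cut out by $\psi$ we get a nonzero class in $H^1(G_{F,\Sigma},\overline\Q_p(-1))$ that is trivial above $p$. The local cohomology groups at the other places vanish. This contradicts \ref{So} and Poitou--Tate duality.

\emph{The points with $w\ne0$ correspond to newforms.} Let $\chi$ be the character of conductor $N$ and order $p$ with $\chi(\tau_i)=\zeta_p$ for all $i$. A balanced representative of a point with $w\ne0$ defines a point of $R$. Its representation $\rho'$ is irreducible, since neither coordinate axis is stable. The twist $\rho'\otimes\chi$ is crystalline at $p$, and inertia at $N_i$ acts on it by $\chi^2\oplus1$. By \ref{SW} and local-global compatibility, it comes from a newform $f$ of level $N$ and character $\chi^2$ that is Eisenstein modulo $p$.

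Conversely, let $f$ be such a newform, and write $\rho'=\rho_f\otimes\chi^{-1}$ in a basis with $\rho'(\iota)=\diag(-1,1)$. The trace formulas in the proof of Proposition \ref{prop:finite} show that its diagonal entries lift $\omega$ and $1$, and that $\rho'_{12}(g)\rho'_{21}(g')\in\pp$ for all $g,g'$. After a diagonal conjugation, $\rho'$ lifts $\bar\rho$. It is finite flat at $p$, so it defines a point of $R$ with $q(X_i)=\theta$. Since $X_i$ is regular semisimple and commutes with $Y_i$, there is a unique slope $[x_i:y_i]$. Irreducibility gives $b\ne0$ and $c\ne0$. The two constructions are mutually inverse, so there are $d(N)-1$ points by Proposition \ref{prop:types}.

\emph{These points are reduced.} A tangent vector gives a homomorphism from $R$ to an order in the dual numbers over a finite extension of $\Q_p$. This defines a class in $H^1(G,\ad^0\rho_f)$. It is crystalline at $p$, since a lattice whose finite quotients are all finite flat is the Tate module of a $p$-divisible group. It is unramified at $N_i$, since $\tau_i$ acts with order $p$.

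The form $f$ has no complex multiplication. Indeed, a quadratic self-twist would be ramified at some $N_i$, where inertia acts through a group of odd order. By \ref{NT}, the deformation is conjugate to the constant one. The conjugating matrix commutes with $\rho'(\iota)$ and is therefore diagonal. The slopes are determined by the $X_i$ and $Y_i$, so the tangent vector is zero.
\end{proof}

\begin{theorem}\label{thm:exact}
The system $\bar Y$ is isolated, and $n(N)=\eu(\bar Y)+(-1)^t-(-2)^t$.
\end{theorem}

\begin{proof}
Isolatedness was obtained in the preceding proof. By Proposition \ref{prop:system}, that proof applies to each $Y^I$ in level $N_I$. Put $\Delta(I)=n(N_I)-\eu(\bar Y^I)$. Together with \eqref{eq:old}, we obtain
\[
\sum_{\emptyset\ne I'\subseteq I}2^{|I|-|I'|}\Delta(I')=1
\]
for all nonempty $I$. These equations determine $\Delta$. By the binomial theorem, $\Delta(I)=(-1)^{|I|}-(-2)^{|I|}$ satisfies them.
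\end{proof}

\section{Evaluating the Euler number}\label{sec:eval}

Put $e_t=n_t-(-1)^t+(-2)^t$. This section proves the following theorem. We may assume throughout that the ground field $k$ is algebraically closed.

\begin{theorem}\label{thm:eu}
Every isolated system $Y$ over a field satisfies $\eu(Y)\ge e_t$. Equality holds if and only if its linear part is nondegenerate.
\end{theorem}

\subsection{Degenerate pairs}
A pair $(A,C)$ defines a \emph{linear system} $L$, with $Y_i=L_i(X)$ and $Z_i=\ff$. Its equations are defined on all of $\mathcal V$. They are homogeneous for the action of $\mathbb G_m$ that scales $\alpha$ with degree $1$ and $w$ with degree $2$. A zero of $(E,\kappa)$ outside the zero section has $w\neq0$, and such a zero exists exactly when $(A,C)$ is degenerate. Weighted projective bundles are proper. Hence the degenerate pairs form a closed cone in the affine space of all pairs over $\Z[1/2]$.

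Let $\mathcal I$ be the variety of tuples $([x_i:y_i],W_i,A,C)$ with $W_i\in\mathfrak{sl}_2\otimes\OK_i(-1)$ nilpotent, such that $X_i=x_iW_i$ has $b\ne0$ and $c\ne0$, and $L_i(X)=y_iW_i$ for all $i$.

\begin{lemma}\label{lem:dim}
We have $\dim\mathcal I\le2t^2+1$, and nondegenerate pairs exist over $k$.
\end{lemma}

\begin{proof}
The slopes and the $W_i$ depend on $3t$ parameters. If $a\ne0$, the linear map $(A,C)\mapsto(Aa,A^Tb,Cc)$ has rank $3t-1$. If $a=0$, then $x_i\alpha_i=y_i\alpha_i=0$, so each $W_i$ is a multiple of $\ee$ or $\ff$. In that case there are $2t$ parameters, and the linear map has rank $2t$. This proves the bound.

Scaling and diagonal conjugation give an action of $\mathbb G_m^2$ on $\mathcal I$ that fixes $(A,C)$ and has two-dimensional orbits. So the degenerate locus has dimension at most $2t^2-1$.
\end{proof}

\subsection{The nondegenerate case}

\begin{proposition}\label{prop:linear}
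A nondegenerate linear system $L$ is isolated, and $\eu(L)=e_t$.
\end{proposition}

\begin{proof}
The sections $E^b$ and $E^c$ are pulled back from $\mathcal B$. Let $\mathcal W\subset\mathcal B$ be their zero scheme, and let $[\mathcal W]^{\vir}$ be their localized top Chern class. Its image in $\mathcal B$ is $\mu^t\nu^t$, where $\mu=c_1(\OK(1,0))$ and $\nu=c_1(\OK(0,1))$. Where $(x_i\beta_i)_i\ne0$, there is an exact sequence
\[
0\to\mathcal K'\to\mathcal K\to\OK(1,0)^t\oplus\OK(0,1)^t\to0,
\]
in which $\mathcal K'$ is the kernel of $(x_i\beta_i)_i\colon\OK(0,0)^t\to\OK(1,0)$. By functoriality of Gysin maps \cite[Theorem 6.5]{Fulton}, the class $[\cZ(\kappa)]^{\vir}$ is obtained by pulling back $[\mathcal W]^{\vir}$ to $\mathcal V|_{\mathcal W}$ and intersecting with the section $(E^a,\kappa)$ of $\mathcal F=\mathcal K'\oplus\bigoplus_i\OK_i(-2)$. By nondegeneracy, this section vanishes exactly on the zero section. In particular, $L$ is isolated.

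The section is $\mathbb G_m$-equivariant if $\mathcal K'$ has degree $1$ and the $\OK_i(-2)$ have degree $2$. So the virtual class lifts to a class $\eta$ in the equivariant Chow group of $\mathcal W$ \cite{EG}. Pushing it forward to $\mathcal V|_{\mathcal W}$ and restricting to the zero section gives
\[
c_{\rm top}^{\mathbb G_m}\big(\mathcal L\oplus\OK(-1,-1)\big)\cap\eta=c_{\rm top}^{\mathbb G_m}(\mathcal F)\cap[\mathcal W]^{\vir}.
\]
Set the equivariant parameter equal to $1$, divide, and take the degree of the zero-dimensional part. With $h_i=c_1(\OK_i(1))$, we obtain
\[
\eu(L)=\int_{\mathcal B}\frac{\mu^t\nu^t\prod_i(2-2h_i)}{(1+\mu)(2-\mu-\nu)\prod_i(1-h_i)}
=2^t\int_{\mathcal B}\frac{\mu^t\nu^t}{(1+\mu)(2-\mu-\nu)}.
\]

The total Segre class of $\mathcal L$ is $\prod_i(1+h_i)$. Hence $\int_{\mathcal B}\mu^{t-1+i}\nu^{t-1+j}=\binom ti$ whenever $i+j=t$. The coefficient of $\nu^{j-1}$ in $(2-\mu-\nu)^{-1}$ is $(2-\mu)^{-j}$. Therefore
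\begin{align*}
\eu(L)&=2^t\Res_{\mu=0}\frac1{1+\mu}\sum_{i=1}^{t-1}\binom ti\mu^{-i}(2-\mu)^{i-t}\\
&=(-2)^t+\Res_{\mu=0}\frac{4^t}{\mu^t(2-\mu)^t(1+\mu)}.
\end{align*}
Put $\mu=2u$. The last residue is twice the coefficient of $u^{t-1}$ in $(1-u)^{-t}(1+2u)^{-1}$, and so it equals $n_t-(-1)^t$.
\end{proof}

Moving the contour for the last residue to the line $\operatorname{Re}\mu=1$ gives
\[
n_t=(-1)^t-\Big(-\frac43\Big)^t+\frac{4^t}{\pi}\int_{-\infty}^\infty\frac{du}{(1+u^2)^t(4+u^2)}.
\]
Laplace's method now gives the asymptotic formula stated in the introduction.

\begin{proposition}\label{prop:nondeg}
A system $Y$ over a field with nondegenerate linear part is isolated, and $\eu(Y)=e_t$.
\end{proposition}

\begin{proof}
The matrices $z^{-1}Y_i(zX)$ and $Z_i(zX)$ form a pointed system over $k[[z]]$. Its reduction is the linear system $L$. Over $K=k((z))$ it is isomorphic to $Y$ by rescaling. By Propositions \ref{prop:semi} and \ref{prop:linear}, it suffices to rule out a $\bar K$-point of $\cZ(\kappa)$ with $w\ne0$.

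Take a balanced representative of such a point, and choose $\lambda$ with $|\lambda|=\max|b_i|=\max|c_i|$. Since $a_i^2=-b_ic_i$, we have $|a_i|\le|\lambda|$. The reduction of $(a,b,c)/\lambda$ is then a nilpotent solution for $(A,C)$, a contradiction.
\end{proof}

\subsection{Perturbing a system}
The linear part of a system can be varied freely without disturbing \eqref{eq:syz}.

\begin{lemma}\label{lem:pert}
Let $Y$ be a system over $k$. There are traceless matrices $P_i(A',C')$ of weight $0$, depending linearly on a pair $(A',C')$, that have no constant term, have linear part $(A',C')$, and satisfy $\sum_i\tr(Z_i[X_i,P_i])=0$.
\end{lemma}

\begin{proof}
Write $Z_i=\lambda_iF_i$, where $\lambda_i\in S_0^\times$ is the lower left entry of $Z_i$. Then $\hh,\ee,F_i$ is a basis of $\mathfrak{sl}_2(S)$. We have $X_i=\tilde a_i\hh+\tilde b_i\ee+c_iF_i$, where $\tilde a_i\in S_0$ and $\tilde b_i\in S_1$ have linear terms $a_i$ and $b_i$. Put
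\[
P_i=\lambda_i^{-1}(A'\tilde a)_i\hh+\lambda_i^{-1}(A'^T\tilde b)_i\ee+(C'c)_iF_i.
\]
The form $\tr(U[V,W])$ is alternating, and $\tr(F_i[\hh,\ee])=2$. Hence
\[
\sum_i\tr(Z_i[X_i,P_i])=2\sum_i\big(\tilde a_i(A'^T\tilde b)_i-\tilde b_i(A'\tilde a)_i\big)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eu}]
By Lemma \ref{lem:dim}, there is a pair $(A',C')$ for which $(A+zA',C+zC')$ is nondegenerate over $k((z))$. Apply Proposition \ref{prop:semi} to $Y+zP(A',C')$. With Proposition \ref{prop:nondeg}, this gives $\eu(Y)\ge e_t$. The same proposition gives equality when $(A,C)$ is nondegenerate.

Suppose that $(A,C)$ is degenerate, and choose a point of $\mathcal I$ above it. Regard $z$, $A'$ and $C'$ as variables, and put $Y'=Y+P(A',C')$. The variety of tuples $(z,[x_i:y_i],W_i,A',C')$, with $W_i$ arbitrary, is smooth of dimension $1+4t+2t^2$. Complete it at the chosen point, with $z=0$ and $A'=C'=0$. Let $\mathcal T$ be the closed subscheme defined by
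\[
q(W_i)=0,\qquad y_iW_i=z^{-1}Y_i'(zX),\qquad\text{where }X_i=x_iW_i.
\]
These are $4t$ equations. Choose $i$ such that $b_i\ne0$ at the chosen point. By \eqref{eq:syz} for $Y'$, the $\hh$-component of the $i$-th matrix equation follows from the other equations. Hence $\dim\mathcal T\ge2t^2+2$.

The locus $z=0$ in $\mathcal T$ is a completion of $\mathcal I$, so it has smaller dimension by Lemma \ref{lem:dim}. There is therefore a $k[[u]]$-point of $\mathcal T$, centered at the closed point, at which $z\ne0$. It specializes $Y'$ to a pointed system over $k[[u]]$ with reduction $Y$. The matrices $zW_i$ give a $k((u))$-point of its scheme $\cZ(\kappa)$ with $w\ne0$. Proposition \ref{prop:semi} and the inequality already proved give $\eu(Y)>\eu(Y'_{k((u))})\ge e_t$.
\end{proof}

\section{Deducing the main theorems}\label{sec:main}

We now combine Sections \ref{sec:count} and \ref{sec:eval}, and then study how often the criterion holds.

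\subsection{The lower bound and the criterion}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Theorem \ref{thm:exact} gives $n(N)-n_t=\eu(\bar Y)-e_t$, and the linear part of $\bar Y$ is \eqref{eq:AC}. Theorem \ref{thm:eu} gives Theorem \ref{A} and the first assertion of Theorem \ref{B}.

Now suppose that $(A,C)$ is nondegenerate, and let $f$ be one of the newforms. As in the proof of Proposition \ref{prop:count}, the representation $\rho_f$ gives a point $(a,b,c)$ of $R$ with $\max|b_i|=\max|c_i|=|\lambda|<1$ for some $\lambda\neq0$. The restriction of $\rho_f$ to $G_{N_i}$ is an extension of $1$ by $\varepsilon$. At this point we therefore have
\[
q(X_i)=0,\qquad\tr(X_iY_i^\circ)=0,\qquad q(Y_i^\circ)=(N_i-1)^2/4.
\]
In particular, $|a_i|\le|\lambda|$.

If $|\lambda|>|p^s|$, divide by $\lambda$ and reduce modulo $\pp$. Writing $\bar X$ for the reduction of $X/\lambda$, we find that $q$ vanishes on the span of $\bar X_i$ and $L_i(\bar X)$. An isotropic subspace of $\mathfrak{sl}_2$ has dimension at most one, so $\bar X$ is a nilpotent solution. This is a contradiction. Hence $|\lambda|\le|p^s|$, and $\rho_f\equiv\diag(\varepsilon,1)\bmod p^s$.
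\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
The matrices for $N_I$ are the $I\times I$ submatrices of $A$ and $C$, so the first claim follows from \eqref{eq:old}. For the second, put $\chi=\prod\chi_i$, apply Proposition \ref{prop:types} to $\psi=\chi^2$, and twist by $\chi^{-1}$.
\end{proof}

\subsection{The frequency of equality}
The diagonal entry $C_{ii}$ is the invariant that appears in Merel's criterion for $N_i$. The next lemma lets us avoid any knowledge of its distribution.

\begin{lemma}\label{lem:diag}
For $t\ge2$, there is a nondegenerate pair over $\mathbb C$ in which both matrices have zero diagonal.
\end{lemma}

\begin{proof}
All pairs in this proof have zero diagonals. We first show that a generic pair has no nilpotent solution in which every $X_i$ is nonzero. Partition the indices into the set $I_0$ where $a_ib_ic_i\ne0$, the set $I_+$ where $X_i$ is a multiple of $\ee$, and the set $I_-$ where it is a multiple of $\ff$. Up to the action of $\mathbb G_m^2$, the tuple $X$ depends on $t+|I_0|-2$ parameters. For fixed $X$, the proportionality of $L_i(X)$ and $X_i$ gives linear equations in $(A,C)$. It suffices to show that their rank exceeds $t+|I_0|-2$.

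If $I_0$ is empty, then $I_+$ and $I_-$ are nonempty. The $t$ equations $(Cc)_i=0$ for $i\in I_+$ and $(A^Tb)_i=0$ for $i\in I_-$ are independent, which suffices.

If $I_0$ is nonempty, the equations involving only $A$ are
\[
(Aa)_i=0\ \ (i\notin I_0),\qquad(A^Tb)_i=0\ \ (i\in I_-),\qquad b_i(Aa)_i=a_i(A^Tb)_i\ \ (i\in I_0).
\]
Those of the first two kinds are nontrivial and involve disjoint sets of entries, none in the block $I_0\times I_0$. On that block, those of the third kind form the incidence matrix of a complete directed graph in the variables $b_iA_{ij}a_j$. This matrix has rank $|I_0|-1$. There is one more equation for each $i\in I_0\cup I_+$, involving $(Cc)_i$. Each raises the rank by one, with a single possible exception when $|I_0|=1$ and $I_-=\emptyset$. So the rank is at least $2t-1$, or at least $2t-2$ when $|I_0|=1$. Both bounds suffice.

Now consider any nilpotent solution, and let $I=\{i:X_i\ne0\}$. It restricts to a solution for the $I\times I$ submatrices. For a generic pair, the argument above rules out $|I|\geq2$. If $I=\{j\}$, then $a_j\ne0$, and for $i\ne j$ we have $q(L_i(X))=a_j^2(A_{ij}^2-A_{ji}C_{ij})$. This is nonzero for a generic pair.
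\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The degenerate locus is a closed cone over $\Z[1/2]$. By Lemma \ref{lem:diag}, there is a homogeneous integer polynomial that vanishes on it and does not vanish identically on pairs with zero diagonals. For all but finitely many $p$, this polynomial remains nonzero modulo $p$ after substituting any values for the diagonal entries, since its part of top degree is unchanged. By the Schwartz--Zippel bound, for each choice of diagonals a proportion $O_t(1/p)$ of the pairs over $\F_p$ is degenerate. The finitely many excluded $p$ are absorbed into $D_t$.

It remains to show that the off-diagonal entries of \eqref{eq:AC} are uniformly distributed and independent of the diagonal ones. We average over the primes $\n_i$ with $N_i\le B_i$. Tuples with a repeated $N_i$ are negligible. The entry $C_{ii}$ depends only on $\n_i$. So it suffices to show that a nontrivial additive character of the off-diagonal entries, multiplied by bounded functions of the individual $\n_i$, has mean tending to zero.

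For $i<j$, Lemma \ref{lem:coh} expresses $A_{ji},A_{ij},C_{ji},C_{ij}$ as the values at the Frobenius of $\n_j$ of four classes that depend only on $\n_i$. These classes are ramified at $N_i$ and unramified outside $N_ip$. Over $\Q(\zeta_p)$ they lie in distinct eigenspaces, because $0,1,-1,2$ are distinct modulo $p-1$. Our character is thus a product over pairs $i<j$. For some pair, the factor is $\psi_{\n_i}(\n_j)$, where $\psi_{\n_i}$ is a Hecke character of order $p$, unramified outside $N_ip$ and ramified above $N_i$.

Fix the other primes. By the Cauchy--Schwarz inequality, the square of the absolute value of the mean over $\n_i$ and $\n_j$ is at most a constant times
\[
\mathbb E_{\n_i,\n_i'}\Big|\mathbb E_{\n_j}\,\psi_{\n_i}(\n_j)\overline{\psi_{\n_i'}(\n_j)}\Big|.
\]
As $B_j\to\infty$, the Chebotarev density theorem shows that the inner mean tends to zero unless $\n_i$ and $\n_i'$ lie above the same prime. The remaining terms are negligible as $B_i\to\infty$. With Theorem \ref{B}, this proves the first assertion.

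Now let $t>4p^2$. Say that $b\in\F_p^t$ \emph{vanishes at $i$} if $b_i=(A^Tb)_i=0$. Choose a four-dimensional space of vectors that vanish at the first $\lfloor t/2\rfloor-2$ indices. At each remaining index, a proportion at least $1/(p^2+1)$ of its nonzero vectors vanish. There are more than $2(p^2+1)$ remaining indices, so some nonzero $b$ vanishes at three of them. This $b$ fails to vanish at fewer than $t/2$ indices. Hence there is $c\ne0$ with $c_i=(Cc)_i=0$ at all of those indices. Then $(0,b,c)$ is a nilpotent solution, and $n(N)>n_t$ by Theorems \ref{A} and \ref{B}.
\end{proof}

\subsection{Two primes}

\begin{proof}[Proof of Corollary \ref{E}]
Regard $\mathbf a_i=(a_i,(Aa)_i)$, $\mathbf b_i=(b_i,(A^Tb)_i)$ and $\mathbf c_i=(c_i,(Cc)_i)$ as binary linear forms. A triple with $b\ne0$ and $c\ne0$ is a nilpotent solution exactly when $\mathbf a_i^2+\mathbf b_i\mathbf c_i=0$ for $i=1,2$. We show that one exists if and only if $\mathcal R=0$.

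Suppose that $A_{12}A_{21}\ne0$, and put $\lambda=A_{21}/A_{12}$. Both $\mathbf b_i$ are nonzero, so $c\neq0$ forces $a\ne0$. After scaling $b$ and $c$, we have $\mathbf b_1=\mathbf a_1$, and hence $\mathbf b_2=\lambda^{-1}\mathbf a_2$. The conditions become $\mathbf c_1=-\mathbf a_1$ and $\mathbf c_2=-\lambda\mathbf a_2$. Equivalently,
\[
C_{11}a_1+(\lambda C_{12}-A_{12})a_2=0,\qquad(C_{21}-\lambda A_{21})a_1+\lambda C_{22}a_2=0.
\]
The determinant of these equations is $-\mathcal R/A_{12}^2$.

Suppose that $A_{12}=0$ and $A_{21}\ne0$, so that $\mathcal R=-A_{21}^3C_{12}$. The equation for $i=2$ forces $a_1=0$, and hence $\mathbf a_1=0$. Since $\mathbf b_1\ne0$, we get $\mathbf c_1=0$, and so $C_{12}=0$. Conversely, if $C_{12}=0$, then $a=0$, $b=(1,0)$, $c=(0,1)$ is a solution. The case with the indices exchanged is the same.

Finally, if $A=0$, then $\mathcal R=0$. Choose $c\ne0$ with $(Cc)_1=0$, and take $b=(1,0)$ and $a=(\sqrt{-c_1},0)$. This is a nilpotent solution.
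\end{proof}

\end{document}
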